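\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cO}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\supp}{{\rm supp}}
\newcommand{\var}{{\rm var}}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\title{THE COMPLEX SPECTRUM OF A\\ NON-SELF-ADJOINT ANDERSON MODEL\\ IN HIGHER DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the non-self-adjoint Anderson model on a large torus of
dimension $d\geq 2$. The potential and the bond strengths are real and
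random, and a positive but arbitrarily small proportion of the bonds
are absent. We prove that, away from the real axis, the support of
every limiting eigenvalue distribution is the closure of an open set,
and that on compact subsets of this set the distribution dominates a
positive multiple of area. The open set is the region in which the
logarithmic potential exceeds that of the self-adjoint model. If the
bonds percolate, it exhausts the non-real plane as the field increases.
\par
keywords: Anderson model, Hatano--Nelson model, non-self-adjoint
operator, density of states, Wegner estimate, moment problem.
\end{abstract}

\section{Introduction}

The non-self-adjoint Anderson model is a random Schr\"odinger operator
whose hopping terms are multiplied by $\rme^g$ in one direction and by
$\rme^{-g}$ in the opposite one. It was introduced to describe flux
lines in superconductors, \cite{HN1,HN2}, and also governs population
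growth in a moving medium, \cite{NS}. With periodic boundary conditions
it may have non-real eigenvalues, and the basic problem is to find
where these go as the volume increases.

In one dimension the problem was solved by Goldsheid and Khoruzhenko,
\cite{GK1,GK2}; see also \cite{BZ,BSB}. Let $U$ be the logarithmic
potential of the limiting eigenvalue distribution $\mu$, and let $\Phi$
be the same function for $g=0$. Then $U$ is the maximum of $\Phi$ and a
constant. The non-real part of $\mu$ is therefore carried by the curves
which bound the set
\[
\Omega=\{z\in\C\setminus\R: U(z)>\Phi(z)\}.
\]
Davies showed in \cite{D1,D2} that the operator on the infinite lattice
behaves quite differently. Its spectrum depends only on which local
configurations can occur, and it typically has interior points, in any
dimension. Two-dimensional spectra of quasi-periodic operators on the
infinite lattice are studied in \cite{WYZ}.

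For $d\geq 2$ the eigenvalues of the finite periodic system are
themselves expected to spread over regions of the plane,
\cite{Ef,HN2,MBHGZ}. We know of no proof of this for independent real
coefficients. The argument of \cite{D2}, which plants a favourable
configuration in a large box, does not apply. Such a box yields only
approximate eigenvectors, and if one disconnects it from its
surroundings then all of its eigenvalues are real.

We prove the expected behaviour for a model with both site and bond
disorder, in which each bond is absent with probability $q>0$. The main
result, Theorem~\ref{main}, states that
\[
\supp(\mu)\setminus\R=\overline{\Omega}\setminus\R,
\]
and that $\mu$ is bounded below by a positive multiple of area on each
compact subset of the open set $\Omega$. Thus the region which is free
of eigenvalues in the one-dimensional theory is here entirely filled by
them. This holds for every $d\geq 2$, every $g>0$ and every strength of
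the disorder. Theorem~\ref{where} shows that $\Omega$ is non-empty for
large $g$ whenever the bonds percolate. Our coefficients are unbounded,
but Corollary~\ref{bounded} also gives two-dimensional eigenvalue
distributions for bounded operators. The hypothesis $q>0$ is essential
to the proof, so the model with constant bonds is not covered. We do
not prove that the limiting distribution is unique; the results hold
for every subsequential limit.

The proof has two parts. Section~4 bounds the density of eigenvalues
from below by the probability that a certain self-energy has an
imaginary part of the wrong sign. This is a complex analogue of
Wegner's lower bound on the density of states, \cite{We,HM}, and is
obtained by a calculation of Kac--Rice type. Section~5 shows that if
the wrong sign does not occur then the local determinants have no zeros
in a product of half planes. The classical moment problem then forces
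the Green function to agree locally with the self-adjoint one, which is
impossible inside $\Omega$. The device of passing to a limit in law of
the boundary conditions seen by a fixed box is borrowed from the theory
of disordered spin systems, \cite{AW}.

\section{The model}

Let $d\geq2$, $n\geq 3$, $X=(\Z/n\Z)^d$ and $N=n^d$, and let
$e_1,\ldots,e_d$ be the coordinate vectors. For $g\in\C$ we define
$H_g$ on $l^2(X)$ by
\[
(H_gf)(x)=V_xf(x)+\sum_{e=\pm e_1,\ldots,\pm e_d}
t_{x,x+e}\,\rme^{g\,e\cdot e_1}f(x+e),
\]
where $V_x\in\R$ and $t_{x,x'}=t_{x',x}\geq 0$. The transpose of $H_g$
is $H_{-g}$, and $H_{g+2\pi i/n}$ is unitarily equivalent to $H_g$.
Inside any box which does not wrap around $X$ one may remove the
factors $\rme^{\pm g}$ by conjugating with a diagonal matrix equal to
$\rme^{gx_1}$ on the box. This gauge transformation does not alter any
principal minor.

We fix $q\in(0,1)$ and strictly positive $C^1$ probability densities
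$\rho$ on $\R$ and $\sigma$ on $[0,\infty)$. We assume that they and
their first derivatives decay faster than any power. In the {\it
standard model} all the coefficients are independent and $V_x$ has
density $\rho$. Each bond is closed, meaning that $t=0$, with
probability $q$; otherwise it is open and its strength has density
$\sigma$. For example $V_x$ may be Gaussian and $t$ may be the positive
part of a Gaussian variable of mean $1$, both variances being
arbitrary. We write $\cO$ for the set of open bonds.

Let $g>0$ and let $\mu_n$ be the random measure which gives mass $1/N$
to each eigenvalue of $H_g$, counted with multiplicity. Since
\[
\E\int|\lambda|^2\,\rmd\mu_n(\lambda)\leq N^{-1}\E\,{\rm tr}(H_g^\ast H_g)
\]
is bounded, every subsequence of $\mu_n$ has a further subsequence
which converges in law. We call any such limit $\mu$, which might be
random, a {\it limiting distribution}, and put
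\[
U(z)=\int\log|z-\lambda|\,\rmd\mu(\lambda).
\]
By the same moment bound, the potentials
$U_n=N^{-1}\log|\det(H_g-z)|$ converge in law to $U$ in
$L^1_{\rm loc}$ along the subsequence. For $g=0$ the measures converge
in probability to the density of states $\nu$ of the self-adjoint
model, \cite{PF}. Its potential $\Phi$ is harmonic off $\R$.

The proofs need a slightly wider class of models. Fix a smooth function
$\psi:\R\to[0,1]$ of compact support which equals $1$ on $[-1,1]$. For
$1\leq L\leq\infty$ let $\rho_L$ and $\sigma_L$ be the probability
densities proportional to $\rho\,\psi(\cdot/L)$ and
$\sigma\,\psi(\cdot/L)$. An {\it ensemble} consists of values of $n$
and $L$ together with a translation invariant law $\pi$ for $\cO$.
Given $\cO$, the potentials and the strengths of the open bonds are
independent, with densities $\rho_L$ and $\sigma_L$. For a bond $b$,
let $\pi_b$ be the law obtained from $\pi$ by choosing the state of $b$
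afresh, closed with probability $q$. The {\it defect} of the ensemble
is
\[
n^{-1}+L^{-1}+\max_b\Vert\pi-\pi_b\Vert,
\]
where the norm is total variation. The standard model has defect $1/n$.

We write $\C_\pm$ for the open upper and lower half planes. Since $H_g$
is real for real $g$, it suffices to consider $z\in\C_+$. We put
$A=H_g-z$ and $G=A^{-1}$. For $S\subseteq X$ we write $A^S$ for the
matrix obtained by deleting the rows and columns in $S$, and $G^S$ for
its inverse. This exists almost surely, because $\det A^S$ is a
non-zero polynomial in the potentials. Unless otherwise stated,
constants $C$ are independent of the ensemble, of $\cO$ and of $g$, and
are uniform for $z$ in compact subsets of $\C_+$.

\begin{lemma}\label{poly}
Let $P$ be a complex polynomial in $m$ independent variables with
densities $\rho_L$ or $\sigma_L$, of degree at most $2$ in each. If $c$
is any non-zero coefficient of $P$ then
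\[
\E|P|^{-1/3}\leq C^m|c|^{-1/3},\qquad
\E\log|P|\geq\log|c|-Cm,\qquad \var(\log|P|)\leq Cm.
\]
\end{lemma}

\Proof The densities are bounded by $C/(1+|v|)$ and have bounded first
moments, so
\[
\E\left(\frac{|v-r|}{1+|r|}\right)^{\pm 2/3}\leq C
\]
for all $r\in\C$. If $m=1$ we write $P=c_0\prod(v-r_i)$, with at most
two factors. Then $|c|\leq|c_0|\prod(1+|r_i|)$, and the first and third
bounds follow by the Schwarz inequality. For general $m$ the first
bound follows by integrating over one variable at a time, and the third
by the Efron--Stein inequality. The second is a consequence of the
first and Jensen's inequality.

\medskip
The next lemma resembles the a priori bound of \cite{AM}. The random
bonds allow us to take an exponent greater than $1$.

\begin{lemma}\label{green}
Let $x\notin S$. If one fixes $\cO$ and all the coefficients except
$V_x$ and the strengths of the bonds at $x$, then the conditional
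expectation of $|G^S(x,x)|^{4/3}$ is at most $C$.
\end{lemma}

\Proof By Schur's formula $G^S(x,x)^{-1}=V_x-z-\Sigma$, where $\Sigma$
is a quadratic form in the strengths of the open bonds at $x$ whose
coefficients have been fixed. Integration over $V_x$ gives the bound
$C|\im(z+\Sigma)|^{-1/3}$. Now $\im(z+\Sigma)$ is a polynomial in at
most $2d$ variables with constant term $\im z$, so we may apply
Lemma~\ref{poly}.

\section{The current}

Given an ensemble we put
\[
u(z,g)=N^{-1}\E\log|\det A|,\qquad
j(z,g)=N^{-1}\E\,\frac{\partial_g\det A}{\det A}.
\]
Following the terminology of \cite{HN2} we call $j$ the current.

By deleting the sites one at a time we may write $1/\det A$ as a
product of $N$ factors $G^S(x,x)$, so Lemma~\ref{green} gives
$\E|\det A|^{-4/3}\leq C^N$. For fixed $n$, the logarithmic derivatives
of $\det A$ in $z$ and $g$ are therefore bounded in $L^{5/4}$, locally
uniformly on $\C_+\times\C$. It follows that $u$ is $C^1$ there and may
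be differentiated under the expectation. The same is true
conditionally on $\cO$. In particular the derivatives of $u$ with
respect to $\re g$ and $\im g$ are $\re j$ and $-\im j$.

Let $t=t_{0,e_1}$. After the gauge transformation, the Schur complement
of $A$ on the pair of sites $\{0,e_1\}$ has the form
\begin{equation}
\left[\begin{array}{cc}a&b+t\\ b'+t&a'\end{array}\right],\label{schur}
\end{equation}
where $\xi=(a,a',b,b')$ does not depend on $t$. Let $p(t)$ be the
determinant of (\ref{schur}). The contribution of this bond to
$\partial_g\det A/\det A$ is
\[
J=\frac{t(b-b')}{p(t)},
\]
and $j=\E J$ by translation invariance. Let $\overline J$ be the result
of integrating out the strength of the bond. Thus $\overline J=0$ if
the bond is closed, and
\begin{equation}
\overline J=(b-b')\int_0^\infty\frac{t\,\sigma_L(t)}{p(t)}\,\rmd t
\label{Jbar}
\end{equation}
if it is open.

\begin{lemma}\label{current}
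We have $\E|\overline J|^{5/4}\leq C$. Hence $|j(z,g)|\leq C$, and
\begin{equation}
|u(z,g+i\theta)-u(z,g)|\leq C/n\label{twist}
\end{equation}
for all real $\theta$.
\end{lemma}

\Proof Write $p(t)=-(t-r_1)(t-r_2)$. Since
$(r_2-r_1)^2=(b-b')^2+4aa'$, we may label the roots so that
\[
|(b-b')-(r_2-r_1)|\leq 2|aa'|^{1/2}.
\]
We also have $G(0,0)=a'/p$ and $G(e_1,e_1)=a/p$. Therefore
\[
\left|J-\frac{t}{t-r_1}+\frac{t}{t-r_2}\right|
\leq 2t\,|G(0,0)G(e_1,e_1)|^{1/2}.
\]
The right-hand side is bounded in $L^{5/4}$ by Lemma~\ref{green} and
H\"older's inequality. The function $t\sigma_L(t)$, extended by zero to
$t<0$, is Lipschitz and integrable uniformly in $L$. Its Cauchy
transform, taken as a principal value on $\R$, is therefore bounded on
$\C$. This proves the first statement. The bound (\ref{twist}) follows
because $u(z,g+i\theta)$ has period $2\pi/n$ in $\theta$.

\section{A lower bound on the density}

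For neighbouring sites $x,s$ we define the self-energy $\Sigma_{x,s}$
by
\begin{equation}
\det A^{\{s\}}=(V_x-z-\Sigma_{x,s})\det A^{\{x,s\}}.\label{self}
\end{equation}
It does not depend on $V_x$, $V_s$ or the bonds at $s$. If $g=0$ its
imaginary part is non-negative. We show that negative values produce
eigenvalues.

Let $E_{x,s}$ be the event that the bond from $s$ to $x$ is open and
all other bonds at $s$ are closed. On this event, eliminating $s$
replaces the diagonal entry at $x$ by
\[
\zeta(z)=V_x-z-\frac{t^2}{v-z},\qquad\mbox{where } t=t_{x,s},\ v=V_s.
\]
The point of what follows is that the value of $\zeta$ at $z$ does not
determine its derivative there. Put $y=\im z$. For each $v$ the map
$(V_x,t)\mapsto\zeta(z)$ is a diffeomorphism of $\R\times(0,\infty)$
onto $\{\im\zeta<-y\}$. The pair $(\zeta(z),v)$ thus has a density
$k_L(z,\zeta,v)$, jointly continuous for $\im\zeta<-y$. In these
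variables
\[
\zeta'(z)=-1+\frac{\im\zeta+y}{y}\cdot\frac{v-\overline z}{v-z},
\]
which is a bounded and non-constant function of $v$. We define
\[
w_L(z,\zeta)=\min_{\beta\in\C}\int_0^1|\zeta'(z)-\beta|^2\,
k_L(z,\zeta,v)\,\rmd v
\]
if $\im\zeta<-y$, and $w_L=0$ otherwise. This function is lower
semicontinuous. It is at most the density of $\zeta(z)$ multiplied by
the conditional variance of $\zeta'(z)$ given $\zeta(z)$. On any
compact subset of $\{(z,\zeta):\im\zeta<-\im z<0\}$ it has a positive
lower bound which is uniform for all large $L$, because $\rho$ and
$\sigma$ are strictly positive.

\begin{proposition}\label{wegner}
For every ensemble and every $g\in\C$ we have
\[
\frac{1}{2\pi}\Delta_z u(z,g)\geq\alpha(z,g):=
\frac{1}{2d}\sum_{s=\pm e_1,\ldots,\pm e_d}
\E\left[1_{E_{0,s}}\,w_L(z,\Sigma_{0,s})\right]
\]
as measures on $\C_+$.
\end{proposition}

\Proof Fix a unit lattice vector $e$ and condition on $\cO$. Let
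$x_1,\ldots,x_m$ be the sites $x$ for which $E_{x,x+e}$ occurs, and put
$s_i=x_i+e$. These $2m$ sites are distinct, since each $s_i$ has only
one open bond. Eliminating all the $s_i$ we obtain
\[
D(z):=\frac{\det A}{\prod_i(V_{s_i}-z)}=F(z,\zeta_1(z),\ldots,\zeta_m(z)).
\]
Here $F$ is a polynomial, affine in each $\zeta_i$, whose coefficients
do not involve the independent triples $(V_{x_i},t_{x_i,s_i},V_{s_i})$.
If $F_i=\partial F/\partial\zeta_i$, then for each $z$ we have
$F_i\neq0$ almost surely, and
\[
D=F_i\,(\zeta_i-\Sigma_{x_i,s_i}),\qquad
D'=\partial_zF+\sum_iF_i\,\zeta_i'.
\]

Let $\delta_\eps(\lambda)=\pi^{-1}\eps(|\lambda|^2+\eps)^{-2}$, which
is an approximate identity on $\C$. Since $D$ is holomorphic on $\C_+$,
\begin{equation}
\frac1{4\pi}\Delta\log(|D|^2+\eps)=|D'|^2\,\delta_\eps(D).\label{kr}
\end{equation}
Fix $z$ and condition on $F$ and on all the values $\zeta_i(z)$. This
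determines $D$, $\partial_zF$ and the $F_i$, while the $\zeta_i'$
remain independent. The conditional expectation of $|D'|^2$ is
therefore at least $\sum_i|F_i|^2\var(\zeta_i'\,|\,\zeta_i)$. We
integrate the $i$th term over $\zeta_i$, on which neither $F_i$ nor
$\Sigma_{x_i,s_i}$ depends. This gives
\[
\E\left[|D'|^2\delta_\eps(D)\right]\geq\sum_i\E\int
\delta_{\eps/|F_i|^2}(\zeta-\Sigma_{x_i,s_i})\,w_L(z,\zeta)\,\rmd^2\zeta.
\]
By lower semicontinuity and Fatou's lemma, the lower limit of the
right-hand side as $\eps\to0$ is at least
$\sum_i\E\,w_L(z,\Sigma_{x_i,s_i})$.

Now integrate (\ref{kr}) against a non-negative test function on
$\C_+$ and take expectations. On the left we may let $\eps\to0$ by
dominated convergence, since $\E|\log|D||$ is locally bounded. On the
right we use Fatou's lemma again. The functions $\log|D|$ and
$\log|\det A|$ differ by a harmonic function on $\C_+$. The result
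follows on averaging over $\cO$ and $e$ and using translation
invariance.

\section{Vanishing of the current}

We next prove that $j$ is small whenever $\alpha$ is small. In the
following three lemmas we consider a sequence of ensembles whose
defects tend to $0$, together with points $z_k\to z\in\C_+$ and
arbitrary $g_k\in\C$, such that $\alpha(z_k,g_k)\to0$. We put $y=\im z$
and usually suppress the index $k$.

Given $R\geq4$ let $Q=\{-R,\ldots,R\}^d$, which we regard as a subset
of $X$ for large $k$. We apply the gauge transformation on the box of
radius $R+2$. The lemmas concern only limits of probabilities, so we
may make any change in the laws which tends to zero in total variation.
We may therefore assume that the coefficients in any fixed box are
independent, have their standard laws, and are independent of all the
other coefficients.

In particular $E_{x,s}$ then has a fixed positive probability and is
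independent of $\Sigma_{x,s}$. Our assumption on $\alpha$ implies that
\begin{equation}
\Prob(\Sigma_{x,s}\in K)\to0\label{silent}
\end{equation}
for all neighbours $x,s$ and every compact set
$K\subset\{\im\zeta<-y\}$.

Let $\Gamma$ be the restriction of the matrix $G^Q$ to the sites
outside $Q$ which have a neighbour in $Q$. It is the boundary condition
which the rest of the torus imposes on $Q$.

\begin{lemma}\label{tight}
The sequence of random matrices $\Gamma$ is tight.
\end{lemma}

\Proof Let $S$ be either $Q$ or $Q$ together with one adjacent site,
and let $x,x'$ be distinct sites outside $S$. We call this pair {\it
accessible} if there is a self-avoiding lattice path from $x$ to $x'$
whose other sites lie in $S\setminus\{-e_1,0,e_1\}$ and which contains
the bond $\{e_2,e_1+e_2\}$. Let $\gamma$ be the $2\times2$ restriction
of $G^S$ to an accessible pair. We first prove that $\gamma$ is tight.

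Its diagonal entries and its determinant
$G^S(x,x)\,G^{S\cup\{x\}}(x',x')$ are tight by Lemma~\ref{green}. Hence
the product of its off-diagonal entries is tight, and it suffices to
prove the same for their sum $\tau$.

Consider the configuration in which the only open bonds with an end in
$S$ are those of the path and those of the square with corners $0$,
$e_1$, $e_1+e_2$, $e_2$. Let $t_0$ be the strength of
$\{e_2,e_1+e_2\}$, let $t_2$ be that of $\{0,e_1\}$, and let $t_1,t_3$
be those of the other two sides. Put $s=-e_1$. Let $B$ be the
restriction of $A$ to $S\setminus\{s\}$ and let $T$ be the matrix of
bonds joining this set to $x,x'$. Then $Y=T^{\rm t}B^{-1}T$ is a
symmetric $2\times2$ matrix, and Schur's formula gives
\[
\frac{\det A^{\{s\}}}{\det A^S}=\det B\,\det(I-Y\gamma)=F_0+\tau F_1,
\]
where
\[
F_0=(1-Y_{11}\gamma_{11}-Y_{22}\gamma_{22}+\det Y\det\gamma)\det B,
\qquad F_1=-Y_{12}\det B.
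\]
Both are polynomials in the entries of $B$ and $T$, affine in
$\zeta_0=V_0-z_k$. There are two open routes from $x$ to $x'$, and
expanding the cofactor along them gives
\[
F_1=\kappa\left\{t_0(\zeta_0\zeta_1-t_2^2)+t_1t_2t_3\right\},
\qquad\zeta_1=V_{e_1}-z_k.
\]
Here $\kappa$ is, up to sign, the product of the remaining strengths on
the path and the diagonal entries of $B$ at the isolated sites.

Suppose that all potentials in $S$ equal $\re z$, that
$t_0=1/(2+y^2)$, and that the other open bonds have strength $1$. Then
the zero of $F_1$ in the variable $\zeta_0$ converges to $-i(y+1/y)$.
Let $K$ be a closed disc about this point contained in
$\{\im\zeta<-y\}$. Let $E$ be the event that the configuration is as
described, with the non-zero strengths and the potentials sufficiently
close to these values. It has a fixed positive probability and is
independent of $\gamma$.

Now $\Sigma_{0,s}$ is the zero of $F_1+F_0/\tau$ in the variable
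$\zeta_0$. Hence for every $\ell$ there is $\ell'$ such that, for large
$k$, the event $E$ and the inequalities
\[
|\gamma_{11}|,\ |\gamma_{22}|,\ |\det\gamma|\leq\ell,\qquad|\tau|>\ell'
\]
together imply $\Sigma_{0,s}\in K$. By (\ref{silent}) the probability
of these inequalities tends to $0$. This proves that $\tau$ is tight.

It remains to reach every entry of $\Gamma$. The graph
$Q\setminus\{-e_1,0,e_1\}$ is $2$-connected. By Menger's theorem any
two of its sites are joined by a self-avoiding path containing any
prescribed bond. Thus $x,x'$ are accessible for $S=Q$ if their
neighbours in $Q$ are distinct.

Otherwise $x=c+e$ and $x'=c+e'$, where $c\in Q$ and $e,e'$ are
orthogonal. In this case put $h=x-e'$ and $S=Q\cup\{h\}$. Let
$h'\notin S$ be a neighbour of $h$, such as $x$. Then $h'$ forms an
accessible pair with each of $x,x'$ other than itself, by means of a
path which enters $S$ through $h$ and $c-e'$ and leaves through $c$.
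Every factor on the right-hand side of Schur's formula
\[
G^Q(x,x')=G^S(x,x')+G^Q(h,h)\sum_{h',h''}
G^S(x,h')\,t_{h',h}\,t_{h,h''}\,G^S(h'',x')
\]
is therefore tight.

\medskip
We pass to a subsequence along which $\Gamma$ converges in law, for
every $R$, to a random matrix $\Gamma_R$. Given diagonal entries
$\zeta_x$ for $x\in Q$, and non-negative strengths for all bonds with
an end in $Q$, let $A_Q$ be the corresponding symmetric matrix on $Q$.
Let $T$ now be the matrix of all bonds leaving $Q$, and put
\[
M=A_Q-T\,\Gamma_R\,T^{\rm t}.
\]
If $\zeta_x=V_x-z_k$ and $\Gamma_R$ is replaced by $\Gamma$, this is
the Schur complement of $A$ on $Q$. In that case
$\det A^S=\det A^Q\det M^S$ for all $S\subseteq Q$.

\begin{lemma}\label{stable}
Almost surely $\Gamma_R$ has the following property. For every
non-empty $S\subseteq Q$, all non-negative bond strengths and all
$\zeta_x\in\C_-$, we have $\det M^S\neq0$.
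\end{lemma}

\Proof First take $\zeta_x=V_x-z$ with $V_x$ real. For neighbours
$x,s\in Q$ define $\Sigma_{x,s}$ by (\ref{self}) with $M$ in place of
$A$. Fix an open disc whose closure lies in $\{\im\zeta<-y\}$. The
condition that $\det M^{\{x,s\}}\neq0$ and that $\Sigma_{x,s}$ lies in
this disc is an open condition on $z$, $\Gamma_R$ and the local
coefficients. By (\ref{silent}) and convergence in law, it has
probability zero when the local coefficients are standard and
independent of $\Gamma_R$.

The laws of the local coefficients have full support. So for almost
every $\Gamma_R$ no choice of these coefficients satisfies the
condition. Using countably many discs we conclude that, almost surely,
\begin{equation}
\det M^{\{x,s\}}\neq0\quad\mbox{implies}\quad\im\Sigma_{x,s}\geq-y
\label{sign}
\end{equation}
for all real potentials and all non-negative strengths.

We now allow arbitrary $\zeta_x\in\C_-$ and use downward induction on
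$S$, the case $S=Q$ being trivial. If $S\neq Q$, choose neighbours
$s\in S$ and $x\in Q\setminus S$. Then $\det M^{S\cup\{x\}}\neq0$ by
the inductive hypothesis. Suppose that $\det M^S=0$.

If $\Lambda$ is a positive diagonal matrix then $\Lambda M\Lambda$ has
the same form as $M$, with the same $\Gamma_R$, with rescaled bond
strengths, and with $\zeta_{x'}$ replaced by
$\Lambda_{x'}^2\zeta_{x'}$. We may therefore assume that
$\im\zeta_{x'}=-y$ for all $x'\neq x$, while $\im\zeta_x<-y$. We may
also close all bonds with an end in $S$, since this does not change
$M^S$. Then $\det M^{\{x,s\}}\neq0$ and $\det M^{\{s\}}=0$, so that
$\Sigma_{x,s}=\zeta_x$. Since $\Sigma_{x,s}$ does not depend on the
diagonal entry at $x$, this contradicts (\ref{sign}).

\begin{lemma}\label{moments}
Along the chosen subsequence, $j(z_k,g_k)\to0$.
\end{lemma}

\Proof Take standard coefficients on the whole of $\Z^d$, independent
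of all the $\Gamma_R$, and let $H$ be the corresponding operator with
$g=0$. By the Borel--Cantelli lemma the coefficients within distance
$r$ of the origin are almost surely $O(r^{1/2})$. Hence
$\Vert H^r\delta_x\Vert\leq(C'r^{1/2})^r$ for $r\geq 1$, where $C'$ is
random and depends on $x$. Thus $H$ is essentially self-adjoint on the
functions of finite support. By Carleman's criterion the spectral
measure of each $\delta_x$ is determined by its moments.

Almost surely there is a site $s$, at distance at least $3$ from the
origin, all of whose bonds are closed. Suppose that $R$ is so large
that $s\in Q$. Then $s$ contributes a direct summand to $M$, so
Lemma~\ref{stable} holds for the empty set $S$ as well. For
$\lambda\in\C_+$ put $\zeta_x=V_x-\lambda$, keeping $\Gamma_R$ fixed,
and define
\[
f_R(\lambda)=M^{-1}(0,0)=\frac{1}{V_0-\lambda-\Sigma(\lambda)}.
\]
Here $\Sigma(\lambda)$ is the value of $\zeta_0$ at which $\det M$
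would vanish, so it does not lie in $\C_-$. The rational function $f_R$
therefore maps $\C_+$ into $\C_+$.

The matrix $T\Gamma_RT^{\rm t}$ is supported at distance at least $R$
from the origin. The Neumann series at infinity thus gives
\[
f_R(\lambda)=-\sum_{r=0}^{2R}H^r(0,0)\lambda^{-r-1}+O(|\lambda|^{-2R-2}).
\]
The Hamburger--Nevanlinna theorem, \cite[Theorem 3.2.1]{Ak}, states
that a holomorphic map of $\C_+$ into itself which has such an
expansion, with real coefficients, is the Stieltjes transform of a
positive measure on $\R$ having these coefficients as its moments of
orders $0$ to $2R$. Since the limiting moment problem is determinate,
\[
f_R(z)\to(H-z)^{-1}(0,0)
\]
almost surely as $R\to\infty$. The same argument applies if
$t=t_{0,e_1}$ is replaced by $0$ or $1$. It also applies if one of the
sites $0,e_1$ is deleted and the diagonal entry at the other is
considered.

Let $\xi_R$ and $\xi_\infty$ be the quadruples defined by (\ref{schur})
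for $M$ at $\lambda=z$ and for $H-z$ respectively. For each of these
matrices
\[
a^{-1}=G^{\{e_1\}}(0,0),\qquad a'^{-1}=G^{\{0\}}(e_1,e_1),
\]
\[
(b+t)(b'+t)=a'\left(a-G(0,0)^{-1}\right).
\]
Taking $t=0,1$ we see that $a$, $a'$, $bb'$ and $b+b'$ converge to
their values for $H-z$. That operator is symmetric, so for it $b=b'$.
Therefore $\xi_R\to\xi_\infty$ almost surely.

On the other hand, the quadruple $\xi$ of the $k$th ensemble is a
rational function of $z_k$, $\Gamma$ and the local coefficients. Its
denominator $\det M^{\{0,e_1\}}$ is almost surely non-zero in the
limit. So $\xi$ converges in law to $\xi_R$ for every $R$, and hence it
converges in law to $\xi_\infty$.

At $\xi_\infty$ the polynomial $p(t)$ has no real zeros, because $H-z$
is invertible for every real $t$. The expression (\ref{Jbar}) is
therefore bounded by a constant times $|b-b'|$ near $\xi_\infty$,
uniformly in $L$. Thus $\overline J\to0$ in probability, and
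$j=\E\overline J\to0$ by Lemma~\ref{current}.

\begin{theorem}\label{key}
Let $K\subset\C_+$ be compact and let $\eps>0$. There exists
$\delta=\delta(K,\eps)>0$ such that every ensemble with defect less
than $\delta$ satisfies
\[
\alpha(z,g)\geq\delta\,(|j(z,g)|-\eps)
\]
for all $z\in K$ and $g\in\C$.
\end{theorem}

\Proof Otherwise there is a counterexample for each $\delta=1/k$, and
we may assume that the points $z_k$ converge. Since $\alpha\geq0$ and
$|j|\leq C$, we have $|j(z_k,g_k)|>\eps$ and $\alpha(z_k,g_k)\to0$.
This contradicts Lemma~\ref{moments}.

\section{The limiting spectrum}

We can now prove our main result.

\begin{theorem}\label{main}
Let $d\geq2$, $0<q<1$ and $g>0$, and let $\mu$ be a limiting
distribution of the standard model. Then the following statements hold
almost surely. The potential $U$ is continuous on $\C\setminus\R$ and
satisfies $U\geq\Phi$ there. The open set
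$\Omega=\{z\notin\R:U(z)>\Phi(z)\}$ satisfies
\begin{equation}
\supp(\mu)\setminus\R=\overline\Omega\setminus\R.\label{support}
\end{equation}
For every compact $K\subset\Omega$ there exists $c_K>0$ such that
\begin{equation}
\mu(B)\geq c_K\,{\rm area}(B)\label{area}
\end{equation}
for all Borel sets $B\subseteq K$. In particular either $\mu=\nu$, or
$\mu$ has a non-zero absolutely continuous part.
\end{theorem}

\Proof Fix a closed disc $D\subset\C_+$ and $\eps>0$, and let
$\delta=\delta(D,\eps)$. We shall prove that almost surely $F=U$
satisfies
\begin{equation}
F\geq\Phi,\qquad
\frac1{2\pi}\Delta F\geq\delta\left(\frac{F-\Phi}{g}-\eps\right)
\label{ineq}
\end{equation}
in the interior of $D$, in the sense of distributions.

We first prove an averaged version. Consider ensembles with
$n\to\infty$ and defects less than $\delta$, such that
$u(\cdot,g)\to F$ and $u(\cdot,0)\to\Phi$ in $L^1(D)$. For real $h$ put
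\[
\overline u(z,h)=\frac1{2\pi}\int_0^{2\pi}u(z,h+i\theta)\,\rmd\theta.
\]
By (\ref{twist}), $\overline u$ has the same limits as $u$. Since
$\det A$ is a Laurent polynomial in $\rme^{h+i\theta}$, Jensen's
formula shows that $\overline u$ is convex in $h$. By transposition it
is even in $h$. Therefore
\[
0\leq\frac{\overline u(z,g)-\overline u(z,0)}{g}
\leq\frac{\partial\overline u}{\partial h}(z,g)
\leq\frac1{2\pi}\int_0^{2\pi}|j(z,g+i\theta)|\,\rmd\theta.
\]
Averaging Proposition~\ref{wegner} and Theorem~\ref{key} over $\theta$
we obtain
\[
\frac1{2\pi}\Delta\overline u(\cdot,g)\geq
\delta\left(\frac{\overline u(\cdot,g)-\overline u(\cdot,0)}{g}-\eps\right),
\]
and (\ref{ineq}) follows in the limit.

We next return to the standard model and put $Y_n=\E[U_n\,|\,\cO]$. In
the rest of this proof constants may depend on $g$. Lemma~\ref{poly},
Hadamard's inequality and Lemma~\ref{green} give
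\[
|Y_n|\leq C,\qquad\E|U_n-Y_n|^2\leq C/N,\qquad|\nabla Y_n|\leq C
\]
on $D$. Hence $Y_n$ converges in law to $U$ in $L^1(D)$ along the given
subsequence, and $U$ agrees almost everywhere on $D$ with a Lipschitz
function. Being subharmonic, it agrees with this function throughout
the interior of $D$.

Let $\nabla_bY_n$ be the value of $Y_n$ when the bond $b$ is open minus
its value when $b$ is closed. Applying Lemma~\ref{poly} to $\det A$ as
a polynomial in the strength of $b$, we get $\nabla_bY_n\geq-C/N$. Also
\[
q(1-q)\sum_b\E\,\nabla_bY_n={\rm cov}(Y_n,|\cO|)\leq CN^{1/2}.
\]
So $\sum_b\E|\nabla_bY_n|\leq CN^{1/2}$, and translation invariance
yields
\begin{equation}
\E|\nabla_bY_n|\leq CN^{-1/2}.\label{influence}
\end{equation}

Let $f$ belong to the support of the law of $U$ in $L^1(D)$. Let $\chi$
be a bounded non-negative Lipschitz function on $L^1(D)$ with
$\chi(f)>0$. Multiply the law of $\cO$ by $\chi(Y_n)/\E\chi(Y_n)$,
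noting that the denominator converges to $\E\chi(U)>0$. The resulting
laws are translation invariant, and by (\ref{influence}) they define
ensembles whose defects tend to $0$. In these ensembles $u(\cdot,0)$
still converges to $\Phi$, while $u(\cdot,g)$ converges to
$\E[\chi(U)U]/\E\chi(U)$. The latter function therefore satisfies
(\ref{ineq}). Letting the support of $\chi$ shrink to $f$, we see that
$f$ satisfies (\ref{ineq}).

Thus $U$ almost surely satisfies (\ref{ineq}), simultaneously for all
rational discs and all rational $\eps>0$. Since $\mu=\Delta U/2\pi$,
this proves (\ref{area}) and shows that
$\overline\Omega\subseteq\supp(\mu)$. Outside $\overline\Omega\cup\R$
the function $U=\Phi$ is harmonic, so (\ref{support}) follows. Finally,
if $\Omega$ is empty then $U=\Phi$ almost everywhere, and so $\mu=\nu$.

\medskip
The next theorem locates $\Omega$. We write $p_c$ for the critical
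probability of bond percolation on $\Z^d$, and $\overline t$ for the
expected strength of a bond.

\begin{theorem}\label{where}
Almost surely $\Omega\subseteq\{z:|\im z|\leq2d\,\overline t\,\rme^g\}$.
If $1-q>p_c$ then there exist $c>0$ and $g_0$ such that, for
$g\geq g_0$, every limiting distribution almost surely satisfies
\[
U(z)-\Phi(z)\geq cg
\]
for all non-real $z$ with $|z|\leq\rme^{cg}$. All such $z$ therefore
lie in $\Omega$.
\end{theorem}

\Proof We expand $\det A$ over permutations. An unoriented cycle of
length $\ell\geq3$, with winding number $k$ in the first coordinate,
carries the factor $2\cosh(gnk)$. Nothing else in the expansion depends
on $g$. Writing this factor as $2+(2\cosh(gnk)-2)$ we obtain
\[
\det(H_g-z)=\sum_{\cal F}\pm\det(H_0-z)^{S({\cal F})}
\prod_{{\cal C}\in{\cal F}}\Big\{(2\cosh(gnk_{\cal C})-2)\prod_{b\in{\cal C}}t_b\Big\}.
\]
The sum is over families $\cal F$ of disjoint cycles with non-zero
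winding numbers, and $S({\cal F})$ is the set of their sites.

We have $n\leq n|k|\leq\ell$ for each such cycle. The ratio
$\det(H_0-z)^S/\det(H_0-z)$ is a principal minor of the self-adjoint
resolvent, so its modulus is at most $|\im z|^{-|S|}$. Hence
\[
\E\left|\frac{\det(H_g-z)}{\det(H_0-z)}\right|\leq
\exp\Big\{N\sum_{\ell\geq n}\big(2d\,\overline t\,\rme^g/|\im z|\big)^\ell\Big\}.
\]
This tends to $1$ if $|\im z|>2d\,\overline t\,\rme^g$. By Jensen's
inequality $\E U\leq\Phi$ in that region. Since $U\geq\Phi$, the first
statement follows.

Now let $1-q>p_c$. We claim that there is $c>0$ such that, with
probability tending to $1$, $\cO$ contains at least $3cn^{d-1}$
disjoint cycles with non-zero winding numbers. Assume this for the
moment. Consider the monomial formed by the strengths of the bonds on
these cycles and the potentials at all the other sites. Its coefficient
in $\det A$ has modulus $\prod2\cosh(gnk_{\cal C})\geq\rme^{3cgN}$.
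Lemma~\ref{poly} gives $\E[U_n\,|\,\cO]\geq3cg-C$, with $C$ independent
of $z$ and $g$. Hence $U\geq3cg-C$. Since $\Phi(z)\leq\log(C+|z|)$, the
second statement follows.

The claim is proved by a standard block argument. Let $B(x,r)$ be the
cube with centre $x$ and radius $r$. Call $x$ good if an open path
joins $B(x,m)$ to the boundary of $B(x,2m)$, and if any two open paths
in $B(x,4m)$ of diameter at least $m$ are connected within $B(x,4m)$.
In supercritical percolation the probability $\eta$ that $x$ is not
good tends to $0$ as $m\to\infty$; see \cite{PP} and
\cite[Section 7.4]{Gr}.

Choose $r=\lfloor n/m\rfloor$ points of $\Z/n\Z$ with gaps between $m$
and $2m$, and form the product grid, indexed by $\{1,\ldots,r\}^d$.
Grid points at distance at least $9$ in the grid have disjoint cubes
$B(x,4m)$. Consider the two-dimensional cylinders in which the second
index runs from $9$ to $r$ and any later indices are fixed multiples of
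$9$. By a crossing we mean a self-avoiding path between the two ends of
a cylinder, diagonal steps being allowed. The probability that a given
cylinder has a crossing, at least half of whose points are not good, is
at most
\[
r\sum_{\ell\geq r-8}16^\ell\,\eta^{\ell/(2\cdot17^2)}.
\]
For a suitable fixed $m$ this is exponentially small in $r$. We may
thus assume that every crossing of every cylinder has at least $r/3$
good points.

In each cylinder let $\phi(x)$ be the least number of good points on a
path from the lower end to $x$, again allowing diagonal steps. This
function changes by at most $1$ at each step, and can increase only on
entering a good point. For $1\leq i\leq r/3$ the good points with
$\phi=i$ therefore meet every crossing. By planar duality they contain
a nearest neighbour circuit around the cylinder. The cubes $B(x,4m)$
along such a circuit contain an open closed walk of winding number $1$,
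and hence an open cycle with non-zero winding number. The cycles
obtained from values of $i$ divisible by $9$, in all the cylinders, are
disjoint. This proves the claim.

\medskip
We finally give a consequence which does not involve subsequences. By
the model truncated at $L$ we mean the standard model with
$\rho,\sigma$ replaced by $\rho_L,\sigma_L$. For $L<\infty$ its
coefficients lie in compact sets, like those of the pseudo-ergodic
operators in \cite{D2}.

\begin{corollary}\label{bounded}
Let $1-q>p_c$ and let $D$ be a closed disc disjoint from $\R$. There
exist finite positive constants $L_0$, $g_1$ and $c_D$ with the
following property. If $L_0\leq L\leq\infty$ and $g\geq g_1$, then for
each open disc $B\subseteq D$ the model truncated at $L$ has at least
\[
c_D\,n^d\,{\rm area}(B)
\]
eigenvalues in $B$, with probability tending to $1$ as $n\to\infty$.
\end{corollary}

\Proof We may assume that $D\subset\C_+$. The constants $c$ and $g_0$
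of Theorem~\ref{where} are uniform in $L$. Put $\delta=\delta(D,c/2)$
and $L_0=1+2/\delta$, and choose $g_1\geq g_0$ so that
$|z|\leq\rme^{cg_1}$ on $D$. The proof of (\ref{ineq}) applies to the
truncated model, with its own function $\Phi$, because the defects
which occur in it are eventually less than $\delta$. Every limiting
distribution therefore satisfies $\mu(B)\geq(\delta c/2)\,{\rm area}(B)$
almost surely. Since $\mu\mapsto\mu(B)$ is lower semicontinuous, the
conclusion holds with $c_D=\delta c/4$.

\medskip
Closed bonds were used in Proposition~\ref{wegner} and in
Lemmas~\ref{tight} and~\ref{moments}. If $q=0$ and $g$ is large one
expects a hole in the spectrum, in which $U$ takes the constant value
$g+\E\log t$, as it does in one dimension. We conjecture that the
non-real part of the limiting spectrum is then the closure of the set
on which $U$ exceeds both this constant and $\Phi$. Even for $q>0$ we
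have not excluded the possibility that $\mu$ also has a singular part
away from the real axis.

\end{document}
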